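\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fr}{\mathbb F_{q^r}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\md}{\mathbf{mod}\text{-}}
\newcommand{\mdF}{\mathbf{mod}^F\text{-}}
\newcommand{\tM}{\tilde M}
\newcommand{\tN}{\tilde N}
\newcommand{\tL}{\tilde L}
\newcommand{\tF}{\tilde F}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}

\begin{document}

\title{Semilinear maps and the folding of indecomposable modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
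Let $A$ be an algebra over $\overline{\mathbb F}_q$, of any
dimension, with a Frobenius morphism $F$. Deng and Du proved that the
finite dimensional indecomposable $A^F$-modules correspond to the
finite $F$-orbits of indecomposable $A$-modules, and that an orbit of
length $r$ yields a module with residue field $\Fr$. We give a short
proof that assumes only the Krull--Remak--Schmidt theorem and linear
algebra. The module attached to $M$ is the set of fixed points of an
arbitrary isomorphism from the $r$-th twist of $M$ to $M$. The same
method gives short proofs of their theorems on hereditary algebras,
almost split sequences and Auslander--Reiten quivers.
\end{abstract}

\maketitle

\begin{center}CONTENTS\end{center}
\begin{itemize}
\item[1.] Introduction
\item[2.] Fixed points of semilinear maps
\item[3.] Twisted modules and $F$-stable modules
\item[4.] Folding indecomposable modules
\item[5.] Hereditary algebras
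\item[6.] Auslander--Reiten theory
\end{itemize}

\section{Introduction}

Quivers, introduced into representation theory by Gabriel \cite{Ga},
describe algebras over an algebraically closed field. Over a finite
field one needs the modulated quivers studied by Dlab and Ringel
\cite{DR}. Deng and Du \cite{DD} connected the two settings by means
of Frobenius morphisms $F$ on algebras $A$ over
$\overline{\mathbb F}_q$. Their main theorem, which extends a lemma
of Kac \cite[Lemma 3.4]{K} on quivers, describes the modules over the
fixed point algebra $A^F$. These are equivalent to the $F$-stable
$A$-modules. The indecomposable ones are the fixed points of the sums
$M\oplus M^{[1]}\oplus\cdots\oplus M^{[r-1]}$, where $M$ is an
indecomposable $A$-module whose Frobenius twists repeat with period
$r$, and the endomorphism algebra modulo its radical is then $\Fr$;
see \cite[3.2, 4.4, 5.1, 5.2]{DD}.

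The proof in \cite{DD} uses the Lang--Steinberg theorem, the
Noether--Deuring theorem, descent for the radical of an endomorphism
algebra, and Wedderburn's theorem on finite division rings. For
finite dimensional algebras there are other arguments, based on
restriction of scalars; see Hubery \cite[\S6]{H} and Benson and
Reichstein \cite[\S\S2--3]{BR}. The most economical one known to us
is that of Fei \cite[\S2]{Fe}, which is written for a Laurent series
field and carries over to $\Fq$. It starts from an indecomposable
module $X$ over the small field and shows that $\End(X)/\Rad\End(X)$
is commutative. It then proves that endomorphisms and radicals commute
with field extension, and reads off the summands of the extended
module from its semisimple endomorphism quotient. The
Noether--Deuring theorem gives injectivity, and a computation with a
field of definition gives surjectivity.

We start instead from $M$. An isomorphism $\ph:M^{[r]}\to M$ is a
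semilinear bijection of $M$, and every such bijection is already a
Frobenius map, because an injective self-map of a finite set is a
permutation. So its fixed point set $M^\ph$ is an $\Fr$-structure on
$M$. Over $A^F$, the module $M$ is a direct sum of copies of $M^\ph$.
This one observation shows that every indecomposable $A^F$-module has
the form $M^\ph$ and that the choice of $\ph$ does not matter. The
residue field is found by taking an eigenvalue. The proof is complete
apart from the Krull--Remak--Schmidt theorem, and $A$ may be infinite
dimensional. It does not need Wedderburn's theorem, separability,
lifting of idempotents or the behaviour of radicals under field
extension. Wedderburn's theorem and the radical formula come out as
consequences.

Several ingredients have a history. Lemma \ref{fix} is classical. It
amounts to Lang's theorem \cite{L} for $GL_n(\overline{\mathbb F}_q)$,
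and we prove it by the usual averaging argument of Galois descent
(compare \cite[Ch.~X]{S}). The description of an orbit sum by
restricting a form over the fixed field of the stabilizer is in
\cite[\S3]{BR}, where that form is obtained from the commutativity of
division algebras. Restricting scalars and passing to a finite subsum
is the device behind the standard proof of the Noether--Deuring
theorem, and a variant occurs in \cite[\S4]{BR}. Our contribution is
an arrangement in which these elementary steps suffice.

Sections 2 and 3 contain the linear algebra and the definitions, and
the main theorem is proved in \S4. The last two sections are
applications and are not needed for that proof. They recover the
theorem on hereditary algebras \cite[6.5]{DD} and the folding of
almost split sequences and Auslander--Reiten quivers
\cite[7.4, 8.3]{DD}. We do not revisit the counting formulae and the
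results on roots in \cite[\S\S9--10]{DD}.

{\it We fix a prime power $q$ and put $k=\overline{\mathbb F}_q$.
Unadorned tensor products are over $\Fq$. Algebras have an identity.
Modules are finite dimensional left modules, except when we
explicitly regard an $A$-module as a module over $A^F$. We write
$M\mid N$ if $M$ is isomorphic to a direct summand of $N$.}

We use the Krull--Remak--Schmidt theorem in the following form (see
\cite[\S1.4]{Be}).

\smallskip\noindent
(KRS) {\it A module is a finite direct sum of indecomposable modules,
which are unique up to isomorphism and order. The endomorphism
algebra of an indecomposable module is local, and its non-invertible
elements are nilpotent.}

\smallskip\noindent
In particular, an endomorphism $g$ of an indecomposable module $M$
over a $k$-algebra has a single eigenvalue $\varepsilon(g)$, and
$\varepsilon:\End(M)\to k$ is an algebra homomorphism whose kernel
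consists of the non-invertible endomorphisms.

\section{Fixed points of semilinear maps}

An additive map $\ph$ from a $k$-space $V$ to itself is
{\it $q^r$-semilinear} if $\ph(\la v)=\la^{q^r}\ph(v)$ for all
$\la\in k$ and $v\in V$. We write $V^\ph$ for its set of fixed
points. A {\it Frobenius map} is a $q$-semilinear bijection such that
each vector is fixed by some positive power of it.

\begin{lem}\label{fix}
Let $\ph$ be a $q^r$-semilinear bijection of $V$, where $r\ge1$.
\begin{itemize}
\item[(a)] If $V$ is finite dimensional, then each $v\in V$ is fixed
by a positive power of $\ph$.
\item[(b)] If each $v\in V$ is fixed by a positive power of $\ph$,
then multiplication $V^\ph\otimes_{\Fr}k\to V$ is bijective.
\end{itemize}
\end{lem}

\begin{proof}
Replacing $q$ by $q^r$, we may take $r=1$.

(a) Choose a basis of $V$, and a finite subfield $K$ of $k$
containing the coordinates of $v$ and of the images of the basis
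vectors. The $K$-span of the basis is a finite set containing $v$,
and $\ph$ maps it injectively into itself, hence permutes it.

(b) Let $\ell$ be a linear form vanishing on $V^\ph$, and let
$\ph^n(v)=v$ with $n\ge1$. For $\la\in\mathbb F_{q^n}$ the vector
$\sum_{i=0}^{n-1}\ph^i(\la v)$ is fixed, so
$$\sum_{i=0}^{n-1}\ell(\ph^i(v))\,\la^{q^i}=0.$$
A polynomial of degree less than $q^n$ with $q^n$ roots is zero, so
$\ell(v)=0$. Thus $V^\ph$ spans $V$ and contains a basis $\{v_j\}$.
Finally, $\sum_j\la_jv_j$ is fixed exactly when all $\la_j$ lie in
$\Fq$.
\end{proof}

\section{Twisted modules and $F$-stable modules}

Let $A$ be a $k$-algebra with a {\it Frobenius morphism} $F$, that
is, a ring automorphism which is a Frobenius map. Put $B=A^F$. Then
$A=B\otimes k$ by Lemma \ref{fix}.

An {\it $F$-stable module} is an $A$-module $N$ together with a
Frobenius map $F_N$ satisfying $F_N(an)=F(a)F_N(n)$. Its fixed points
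form a $B$-module $N^F$. The $F$-stable modules, with the
$A$-homomorphisms commuting with the Frobenius maps, form a category
$\mdF A$. For a $B$-module $Y$, the $A$-module $Y_k=Y\otimes k$ is
$F$-stable under $y\otimes\la\mapsto y\otimes\la^q$.

\begin{prop}\label{equiv}
The functors $Y\mapsto Y_k$ and $N\mapsto N^F$ are quasi-inverse
equivalences between $\md B$ and $\mdF A$.
\end{prop}

\begin{proof}
We have $(Y_k)^F=Y$. Multiplication $N^F\otimes k\to N$ is a natural
morphism in $\mdF A$, and it is bijective by Lemma \ref{fix}.
\end{proof}

For an $A$-module $M$ and $s\in\mathbb Z$, the {\it twist} $M^{[s]}$
is the additive group $M$ on which each $a\in A$, including each
scalar, acts as $F^{-s}(a)$ acts on $M$. (Remarks \ref{compare}
compare this with the convention of \cite{DD}.) We have
$(M^{[s]})^{[t]}=M^{[s+t]}$. Twisting changes neither submodules nor
homomorphisms, and it preserves dimension. An isomorphism
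$M^{[r]}\to M$ is the same thing as an additive bijection $\ph$ of
$M$ such that
\begin{equation}\label{semi}
\ph(am)=F^r(a)\ph(m)\qquad(a\in A,\ m\in M).
\end{equation}
In particular, $N^{[1]}\cong N$ for every $F$-stable module $N$.
Given such a $\ph$, with $r\ge1$, put
$$\tM=M\oplus M^{[1]}\oplus\cdots\oplus M^{[r-1]},\qquad
\tF(m_0,\dots,m_{r-1})=(\ph(m_{r-1}),m_0,\dots,m_{r-2}).$$

\begin{lem}\label{sum}
Let $\ph:M^{[r]}\to M$ be an isomorphism, where $r\ge1$, and let
$X=M^\ph$.
\begin{itemize}
\item[(a)] $X$ is a finite $B$-submodule of $M$. Regarded as a
$B$-module, $M$ is a direct sum of copies of $X$.
\item[(b)] $(\tM,\tF)$ is $F$-stable and $\tM^F\cong X$. Hence
$X_k\cong\tM$ in $\mdF A$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{semi}, $\ph$ is $B$-linear and $q^r$-semilinear. So $X$
is a $B$-submodule, and $M=X\otimes_{\Fr}k$ by Lemma \ref{fix}. Thus
$X$ is finite and $M=\bigoplus_\mu\mu X$, where $\mu$ runs through an
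$\Fr$-basis of $k$.

(b) The additive bijection $\tF$ satisfies $\tF(am)=F(a)\tF(m)$: in
coordinate $0$ this is \eqref{semi}, and in the other coordinates it
is the definition of the twist. So $\tF$ is a Frobenius map by Lemma
\ref{fix}(a). Its fixed points are the tuples $(x,\dots,x)$ with
$x\in X$, and $B$ acts in the same way on every coordinate. Now apply
Proposition \ref{equiv}.
\end{proof}

An $A$-module is {\it $F$-periodic} if it is isomorphic to a direct
summand of an $F$-stable module.

\begin{prop}\label{per}
An $A$-module $M$ is $F$-periodic if and only if $M^{[r]}\cong M$ for
some $r\ge1$. If $A$ is finitely generated, every $A$-module is
$F$-periodic.
\end{prop}

\begin{proof}
If $M^{[r]}\cong M$, then $M\mid\tM$. If $M\mid N$ with $N$
$F$-stable, then $M^{[s]}\mid N$ for all $s$. By (KRS), $N$ has only
finitely many summands up to isomorphism, so two twists of $M$ are
isomorphic, and we twist back.

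If $A$ is finitely generated, it has finitely many generators $b_j$
lying in $B$. In a basis of $M$, their matrices have entries in some
$\Fr$. Raising coordinates to the power $q^r$ satisfies \eqref{semi}
for $a=b_j$ and for $a\in k$, hence for all $a$.
\end{proof}

\section{Folding indecomposable modules}

The {\it period} of an $F$-periodic module $M$ is the least $r\ge1$
with $M^{[r]}\cong M$. Its {\it $F$-orbit} consists of the $r$
distinct isoclasses of $M,M^{[1]},\dots,M^{[r-1]}$.

\begin{thm}[Deng--Du]\label{main}
Let $M$ be an indecomposable $F$-periodic $A$-module of period $r$.
Choose any isomorphism $\ph:M^{[r]}\to M$, and let
$X=M^\ph\cong\tM^F$.
\begin{itemize}
\item[(a)] $X$ is an indecomposable $B$-module. Equivalently,
$(\tM,\tF)$ is indecomposable in $\mdF A$.
\item[(b)] If $Y$ is an indecomposable $B$-module and $M\mid Y_k$,
then $Y\cong X$.
\item[(c)] $\End_B(X)/\Rad\End_B(X)\cong\Fr$.
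\end{itemize}
Moreover, $M\mapsto\tM^F$ induces a bijection, independent of all
choices, from the $F$-orbits of indecomposable $F$-periodic
$A$-modules to the isoclasses of indecomposable $B$-modules.
\end{thm}

\begin{proof}
(a) Let $Y$ be a non-zero summand of $X$. Then $Y_k$ is a summand of
$X_k\cong\tM$, so $M^{[i]}\mid Y_k$ for some $i$ by (KRS). Since
$(Y_k)^{[1]}\cong Y_k$, this holds for all $i$. The $r$ twists are
pairwise non-isomorphic, so $\tM\mid Y_k$ by (KRS), and $Y=X$ by
dimension.

(b) Regard $M$ and $Y_k$ as $B$-modules. By Lemma \ref{sum}(a) we
have $X\mid M\mid Y_k$, and $Y_k$ is a direct sum of copies of $Y$.
Being finite, the summand $X$ lies in a finite subsum $Y^n$. The
projection $Y_k\to X$ restricts to $Y^n$, so $X\mid Y^n$. Hence
$X\cong Y$ by (a) and (KRS).

(c) By Proposition \ref{equiv}, $\End_B(X)$ is the algebra $E$ of
those $f\in\End_A(\tM)$ which commute with $\tF$. Write
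$f=(f_{ij})$ with $f_{ij}:M^{[j]}\to M^{[i]}$, and let
$\chi(f)=\varepsilon(f_{00})$ be the eigenvalue of $f_{00}$. For
$0<i<r$ no composite $M\to M^{[i]}\to M$ is invertible, since the two
modules have the same dimension and are not isomorphic. So
$\chi:E\to k$ is an $\Fq$-algebra homomorphism.

Each $f\in E$ commutes with $\tF^r=\operatorname{diag}(\ph,\dots,\ph)$,
so $f_{00}$ commutes with $\ph$. If $f_{00}(m)=\la m$ with $m\ne0$,
then $f_{00}(\ph(m))=\la^{q^r}\ph(m)$. As there is only one
eigenvalue, $\la\in\Fr$. Conversely, for $\la\in\Fr$, the map
$(m_i)\mapsto(\la m_i)$, with all products taken in $M$, lies in $E$
and is sent by $\chi$ to $\la$. Thus $\chi$ maps $E$ onto $\Fr$. Since
$E$ is local by (a), the kernel is its radical.

It remains to deduce the bijection. Every twist of $M$ is a summand
of $X_k$. So (b), applied to that twist and to any choice of its
isomorphism, shows that the isoclass of $X$ depends only on the
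orbit. The orbit is recovered from $X$ as the set of indecomposable
summands of $X_k$. Finally, if $Y$ is any indecomposable $B$-module,
an indecomposable summand $M$ of $Y_k$ is $F$-periodic by definition,
and $Y\cong\tM^F$ by (b).
\end{proof}

Together with Proposition \ref{per}, the theorem gives
\cite[5.2--5.4]{DD}.

\begin{cor}
If $A$ is finite dimensional, the isoclasses of indecomposable
$B$-modules correspond bijectively to the $F$-orbits of all
indecomposable $A$-modules, and $A$ is representation-finite if and
only if $B$ is. For arbitrary $A$, the absolutely indecomposable
$B$-modules correspond to the orbits of length one.
\end{cor}

\begin{rems}\label{compare}
(1) In \cite{DD} one chooses a Frobenius map $F_M$ on the space $M$
and defines the $i$-th twist by the action
$m\mapsto F_M^i\bigl(F^{-i}(a)F_M^{-i}(m)\bigr)$. The map $F_M^i$ is
an isomorphism from our $M^{[i]}$ to that module. Their $\tM$ is
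formed after arranging that the $r$-th twist equals $M$, which says
that $\ph=F_M^r$ satisfies \eqref{semi}. Its Frobenius map is
$(x_i)\mapsto(F_M(x_{i-1}))$, with indices modulo $r$. So
$(m_i)\mapsto(F_M^i(m_i))$ is an isomorphism of $F$-stable modules
from our $\tM$ to theirs. Conversely, any $\ph$ equals $F_M^r$, where
$F_M$ raises the coordinates in a $\ph$-fixed basis to the power $q$.
Thus Theorem \ref{main} contains \cite[Theorem 5.1]{DD} exactly as
stated there.

(2) Let $B$ be a finite division ring with prime field $\Fq$, and let
$A=B\otimes k$. The $B$-module $B$ is indecomposable and has
endomorphism ring $B^{\mathrm{op}}$. By the theorem this ring is a
field, which is Wedderburn's theorem.
\end{rems}

\section{Hereditary algebras}

An automorphism $\sigma$ of a quiver $Q$ is {\it admissible} if no
arrow joins two vertices in one $\sigma$-orbit. It induces the map
$F_{Q,\sigma}:\sum_p\la_pp\mapsto\sum_p\la_p^q\sigma(p)$ on the path
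algebra $kQ$. We compose paths from right to left.

\begin{thm}\label{her}
Every finite dimensional basic hereditary $\Fq$-algebra $B$ is
isomorphic to $(kQ)^{F_{Q,\sigma}}$ for a finite quiver $Q$ without
oriented cycles and an admissible automorphism $\sigma$. Without the
word ``basic'', the same holds up to Morita equivalence.
\end{thm}

\begin{proof}
The second assertion follows from the first. Let $A=B\otimes k$ and
$F(b\otimes\la)=b\otimes\la^q$. Write $B$ as a direct sum of pairwise
non-isomorphic indecomposable left ideals. By Theorem \ref{main},
their extensions to $k$ are isomorphic in $\mdF A$ to modules $\tM$
belonging to distinct orbits. Since $\tF$ permutes the summands
$M^{[i]}$, the algebra $A$ is a direct sum of pairwise non-isomorphic
indecomposable left ideals which are permuted by $F$. The components
$e_i$ ($i\in Q_0$) of $1$ are therefore primitive orthogonal
idempotents with $F(e_i)=e_{\sigma i}$ for a permutation $\sigma$, and
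$A=J\oplus\bigoplus_ike_i$, where $J=\Rad A$.

Take one pair $(i,j)$ from each $\sigma$-orbit on $Q_0\times Q_0$,
and let $l$ be the length of its orbit. By Lemma \ref{fix}, the
$F^l$-fixed elements span $e_jJe_i$, so some of them map to a basis
of $e_j(J/J^2)e_i$. Take these as the arrows $i\to j$, and their
images under $F^s$ as the arrows $\sigma^si\to\sigma^sj$, for
$0<s<l$. This gives a quiver $Q$, an extension of $\sigma$ to its
arrows, and a homomorphism $\pi:kQ\to A$ with
$\pi F_{Q,\sigma}=F\pi$. The paths of length $n$ span $J^n$ modulo
$J^{n+1}$, so $\pi$ is surjective.

Since $F(J)=J$, Lemma \ref{fix} gives $J=(J^F)_k$. The left ideal
$J^F$ of $B$ is projective, so $J$ is a projective $A$-module.
Comparing tops gives $Je_i\cong\bigoplus_{i\to j}Ae_j$, with one
summand for each arrow starting at $i$. Hence the numbers
$d_i=\dim_kAe_i$ satisfy
$$d_i=1+\sum_{i\to j}d_j.$$
They decrease strictly along arrows and are constant on
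$\sigma$-orbits. So $Q$ has no oriented cycles and $\sigma$ is
admissible. The number of paths starting at $i$ obeys the same
recursion, so $\dim_kkQ=\dim_kA$ and $\pi$ is bijective. Now take
fixed points.
\end{proof}

\section{Auslander--Reiten theory}

In this section $A$ is finite dimensional. We recall some standard
facts, valid for finite dimensional algebras over any field; see
\cite[Ch.~V]{ARS}. The radical $\Rad(Z,L)$ consists of the maps
$u:Z\to L$ such that $1-uv$ is invertible for all $v:L\to Z$. It is
an ideal of the module category. If $L$ is indecomposable, it
consists of the maps which are not split epimorphisms. We put
$\Irr=\Rad/\Rad^2$ and $D_L=\End(L)/\Rad\End(L)$. If $Z$ and $L$ are
indecomposable and $\Irr(Z,L)\ne0$, their dimensions differ.

Each indecomposable module $M$ has a minimal right almost split map
$g:L\to M$, unique up to isomorphism. This means that the maps into
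$M$ which factor through $g$ are exactly those which are not split
epimorphisms, and that $gf=g$ forces $f\in\End(L)$ to be invertible.
The map $g$ is onto if and only if $M$ is not projective. In that case
its kernel $\tau M$ is indecomposable, and $0\to\tau M\to L\to M\to0$
is the almost split sequence ending in $M$.

For $B$-modules $Y$ and $X$, apply Lemma \ref{fix} to conjugation by
the Frobenius maps on $\Hom_A(Y_k,X_k)$. With Proposition
\ref{equiv}, this gives $\Hom_A(Y_k,X_k)=\Hom_B(Y,X)\otimes k$. The
next lemma is known for separable extensions in general (see
\cite{Ka,CT}). Here it follows from Theorem \ref{main}.

\begin{lem}\label{rad}
For $n=1,2$ we have $\Rad_A^n(Y_k,X_k)=\Rad_B^n(Y,X)\otimes k$.
\end{lem}

\begin{proof}
For $n=1$ we may assume that $X$ and $Y$ are indecomposable. If they
are not isomorphic, then $X_k$ and $Y_k$ have no common
indecomposable summand, and both sides are the whole Hom space. If
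$Y=X$, then $\Rad\End_B(X)\otimes k$ is a nilpotent ideal, so it lies
in $\Rad\End_A(X_k)$. Both have codimension $r$, the first by Theorem
\ref{main}(c) and the second because $X_k$ is a sum of $r$
non-isomorphic indecomposables.

Every $A$-module is a summand of some $Z_k$ by Propositions
\ref{equiv} and \ref{per}. So $\Rad^2_A(Y_k,X_k)$ is spanned by
composites of radical maps $Y_k\to Z_k\to X_k$, and the case $n=2$
follows.
\end{proof}

\begin{thm}\label{ass}
Let $M,r,\ph$ be as in Theorem \ref{main}, and let $g:L\to M$ be
minimal right almost split. There is an isomorphism
$\psi:L^{[r]}\to L$ with $g\psi=\ph g$. The map
$\tilde g=\operatorname{diag}(g,\dots,g):\tL\to\tM$ is then a morphism
in $\mdF A$, and $\tilde g^F:\tL^F\to\tM^F$ is minimal right almost
split.

If $M$ is not projective and $N=\ker g$, then
$0\to N^\psi\to L^\psi\to M^\ph\to0$ is an almost split sequence of
$B$-modules, and every such sequence arises in this way. In
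particular, under the bijection of Theorem \ref{main}, $\tau_B$ is
induced by $\tau_A$.
\end{thm}

\begin{proof}
The map $\ph g:L^{[r]}\to M$ is also minimal right almost split, so
$\psi$ exists by uniqueness. The equality $g\psi=\ph g$ says that
$\tilde g$ commutes with the maps $\tF$ on $\tL$ and $\tM$.

Consider the following condition on a map $g:L\to M$ of arbitrary
modules.
\begin{itemize}
\item[$(*)$] For every $Z$, the map $\Hom(Z,L)\to\Hom(Z,M)$ has image
$\Rad(Z,M)$ and kernel contained in $\Rad(Z,L)$.
\end{itemize}
For indecomposable $M$ it is equivalent to $g$ being minimal right
almost split. Indeed, the condition on images is the factorization
property. If $g$ is minimal and $gu=0$, then $g(1-uv)=g$ for all $v$,
so $u$ is radical. Conversely, if $(*)$ holds and $gf=g$, then $1-f$
is radical, so $f$ is invertible.

Condition $(*)$ is preserved by twisting and by finite direct sums,
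so it holds for $\tilde g=\tilde g^F\otimes1$. Take the test module to
be $Z_k$ and use Lemma \ref{rad}. Since $-\otimes k$ commutes with
kernels and images and detects inclusions of subspaces, $(*)$ holds
for $\tilde g^F$. Its target is indecomposable by Theorem \ref{main},
so it is minimal right almost split.

By Lemma \ref{sum}, $\tilde g^F$ is the restriction
$L^\psi\to M^\ph$ of $g$. We have $\psi(N)=N$, and the kernel of this
restriction is $N^\psi$. It is onto if and only if $\tilde g$ is onto,
that is, if and only if $M$ is not projective. Every indecomposable
$B$-module has the form $M^\ph$, so by uniqueness we obtain all almost
split sequences. Finally, $\tau_AM=N$ is a summand of $(N^\psi)_k$,
so its orbit corresponds to $N^\psi=\tau_B(M^\ph)$ by Theorem
\ref{main}(b).
\end{proof}

Let $\mathcal Q$ be the Auslander--Reiten quiver of $A$. Its vertices
are the isoclasses $[M]$ of indecomposable modules, and it has
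$\dim_k\Irr_A(M,N)$ arrows $[M]\to[N]$, which we number $1,2,\dots$.
Let $\mathfrak s$ be the automorphism which sends $[M]$ to
$[M^{[1]}]$ and preserves the numbers of the arrows. It is admissible,
because twisting preserves dimension.

For $\mathfrak s$-orbits $\mathbf i,\mathbf j$ of vertices, let
$R_{\mathbf i}$ be the span in $k\mathcal Q$ of the vertex idempotents
in $\mathbf i$, and $W_{\mathbf{ji}}$ the span of the arrows from
$\mathbf i$ to $\mathbf j$. The {\it folded modulated quiver} has the
fields $R_{\mathbf i}^F$ and the bimodules $W_{\mathbf{ji}}^F$, the
fixed points being taken under $F_{\mathcal Q,\mathfrak s}$. As in
\cite[6.2]{DD}, parallel arrows are merged when modulated quivers are
compared. The Auslander--Reiten modulated quiver of $B$ has the
division rings $D_X$ and the bimodules $\Irr_B(X,Y)$, for
indecomposable $X$ and $Y$. In both cases the valuations are the
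dimensions of the bimodules on either side.

\begin{thm}
The modulated quiver obtained by folding $(\mathcal Q,\mathfrak s)$ is
isomorphic to the Auslander--Reiten modulated quiver of $B$, and the
translation of $A$ induces that of $B$.
\end{thm}

\begin{proof}
Theorem \ref{main} matches the vertices, and Theorem \ref{ass} matches
the translations. Let $X=\tM^F$ and $Y=\tN^F$, where $M$ and $N$ have
orbits $\mathbf i$ and $\mathbf j$, of lengths $r$ and $s$. Write $F$
also for conjugation by the maps $\tF$. Lemma \ref{rad} gives
$$D_X=(D_{\tM})^F,\qquad\Irr_B(X,Y)=\Irr_A(\tM,\tN)^F,$$
compatibly with composition. The algebra $D_{\tM}$ has as a basis the
projections onto the summands $M^{[i]}$, and $F$ permutes these
cyclically. This identifies $D_{\tM}$ with $R_{\mathbf i}$, and
likewise $D_{\tN}$ with $R_{\mathbf j}$, compatibly with $F$.

The projections split $\Irr_A(\tM,\tN)$ into the spaces
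$V_{ij}=\Irr_A(M^{[i]},N^{[j]})$, for $i\in\mathbb Z/r$ and
$j\in\mathbb Z/s$, and $F(V_{ij})=V_{i+1,j+1}$. Every orbit of pairs
$(i,j)$ has length $l=\operatorname{lcm}(r,s)$. For one pair in each
orbit, choose a numbered $F^l$-fixed basis of $V_{ij}$ by Lemma
\ref{fix}, and carry it to the other pairs by $F,\dots,F^{l-1}$. Send
the $m$-th arrow $[M^{[i]}]\to[N^{[j]}]$ to the $m$-th basis vector of
$V_{ij}$. This is a bimodule isomorphism
$W_{\mathbf{ji}}\to\Irr_A(\tM,\tN)$ commuting with $F$. On fixed points
it gives $W_{\mathbf{ji}}^F\cong\Irr_B(X,Y)$.
\end{proof}

\begin{thebibliography}{ARS}

\bibitem[ARS]{ARS} M. Auslander, I. Reiten and S. O. Smal\o,
{\em Representation Theory of Artin Algebras}, Cambridge Studies in
Advanced Mathematics {\bf 36}, Cambridge University Press, 1995.

\bibitem[Be]{Be} D. Benson, {\em Representations and Cohomology I},
Cambridge Studies in Advanced Mathematics {\bf 30}, Cambridge
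University Press, 1995.

\bibitem[BR]{BR} D. Benson and Z. Reichstein, {\em Fields of
definition for representations of associative algebras},
arXiv:1702.06447.

\bibitem[CT]{CT} W. Chang and Q. Tang, {\em Infinitely many components
in Auslander--Reiten quivers of representation-infinite algebras over
perfect fields}, arXiv:2607.24466.

\bibitem[DD]{DD} B. Deng and J. Du, {\em Frobenius morphisms and
representations of algebras}, Trans. Amer. Math. Soc. {\bf 358}
(2006), 3591--3622. Numbering follows arXiv:math/0307256.

\bibitem[DR]{DR} V. Dlab and C. M. Ringel, {\em On algebras of finite
representation type}, J. Algebra {\bf 33} (1975), 306--394.

\bibitem[Fe]{Fe} J. Fei, {\em Arithmetic Kac theory for ramified
species}, arXiv:2611.07549.

\bibitem[Ga]{Ga} P. Gabriel, {\em Unzerlegbare Darstellungen I},
Manuscripta Math. {\bf 6} (1972), 71--103.

\bibitem[H]{H} A. Hubery, {\em Quiver representations respecting a
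quiver automorphism: a generalisation of a theorem of Kac},
arXiv:math/0203195.

\bibitem[K]{K} V. Kac, {\em Infinite root systems, representations of
graphs and invariant theory}, Invent. Math. {\bf 56} (1980), 57--92.

\bibitem[Ka]{Ka} S. Kasjan, {\em Auslander--Reiten sequences under
base field extension}, Proc. Amer. Math. Soc. {\bf 128} (2000),
2885--2896.

\bibitem[L]{L} S. Lang, {\em Algebraic groups over finite fields},
Amer. J. Math. {\bf 78} (1956), 555--563.

\bibitem[S]{S} J.-P. Serre, {\em Local Fields}, Graduate Texts in
Mathematics {\bf 67}, Springer, 1979.

\end{thebibliography}
\end{document}
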